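\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\omin}{OMIN}

\begin{document}

\title[Quantum no-signalling correlations as states]
{Quantum no-signalling correlations as states on tensor products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Todorov and Turowska that identifies the
no-signalling, quantum commuting, approximately quantum and local classes of
bipartite quantum channels with the state spaces of four tensor products of
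universal operator systems.
We obtain the universal operator system from a direct sum, settle the
no-signalling case by applying a Choi-type criterion to one variable at a time,
and deduce the other three cases from one separation lemma.
We use neither ternary rings of operators, nor the theorems of Stinespring and
Arveson, nor the duality theory of operator systems.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

The strategies of a two-player non-local game are classified by the resource
that the players share. Much of what is known about the resulting classes of
correlations rests on their description by states on tensor products.
Its C*-algebraic form \cite{fritz, jnpp} links Tsirelson's problem to the Connes
Embedding Problem, and its operator system form can be found in
\cite{lmprsstw, pt}.

When the questions and the answers are quantum states, the strategies become the
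quantum no-signalling (QNS) correlations of Duan and Winter \cite{dw}.
Todorov and Turowska \cite{tt} arranged these in a chain
$$\cl Q_{\rm loc}\subseteq \cl Q_{\rm q}\subseteq \cl Q_{\rm qa}
\subseteq \cl Q_{\rm qc}\subseteq \cl Q_{\rm ns},$$
and attached to each pair $(X,A)$ of finite sets an operator system
$\cl T_{X,A}$ inside a C*-algebra $\cl C_{X,A}$.
Their main result \cite[Theorems 6.2, 6.3, 6.5 and 6.7]{tt} is that each of the
following classes is the image, under one linear map $s\mapsto\Gamma_s$, of the
state space of any tensor product in its row:
$$
\begin{array}{l|l|l}
\cl Q_{\rm ns} & \cl T_{X,A}\otimes_{\max}\cl T_{Y,B} & \\
\cl Q_{\rm qc} & \cl T_{X,A}\otimes_{\rm c}\cl T_{Y,B}
   & \cl C_{X,A}\otimes_{\max}\cl C_{Y,B}\\
\cl Q_{\rm qa} & \cl T_{X,A}\otimes_{\min}\cl T_{Y,B}
   & \cl C_{X,A}\otimes_{\min}\cl C_{Y,B}\\
\cl Q_{\rm loc} & \omin(\cl T_{X,A})\otimes_{\min}\omin(\cl T_{Y,B}) &
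\end{array}
$$

The proof in \cite{tt} constructs a universal ternary ring of operators (TRO),
induces representations from its right C*-algebra, and reaches the universal
property of $\cl T_{X,A}$ through the theorems of Stinespring and Arveson.
The first row of the table is then derived by computing the dual operator system
of $\cl T_{X,A}$ and invoking the duality between the maximal and the minimal
tensor product \cite{fp}. The second row uses the embedding theorem for the
commuting tensor product \cite{kptt}. The last row needs two duality theorems and
an analysis of the cone of a maximal tensor product of maximal operator systems.
The later work \cite{bhtt} on bicorrelations also passes through ternary rings and
dual operator systems, while \cite{bks} treats the quantum commuting class over
finite quantum spaces by means of Kasparov's dilation theorem.
The related papers \cite{ajp, cltt} express the values of quantum games as tensor
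norms.

In this paper, we prove the whole table directly from the definitions.
Apart from basic C*-algebra theory, we rely only on Choi's Theorem and on finite
dimensional convexity.

Section \ref{s_prel} contains the definitions and a separation lemma.
The lemma is classical (see \cite[Theorem 4.3.9]{kr}). Its consequence for vector
states is used for the class $\cl Q_{\rm qa}$ in \cite{tt}, following \cite{pt},
and Gutoski \cite{gut} characterised entanglement assisted operations by
separation. Here the lemma gives the last three rows of the table alike.

In Section \ref{s_uos}, we take $\cl T_{X,A}$ to be the span of the entries of
the direct sum $\be$ of all stochastic operator matrices, in the manner of the
standard construction of a universal C*-cover \cite{kw}, and check that it is the
operator system of \cite{tt}. Its universal property is then immediate, and it
yields a Choi-type criterion: a linear map is completely positive as soon as it
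sends the one matrix $\be$ to a positive matrix. The criterion, and the idea of
reducing it to the unital case, are from \cite[Proposition 5.4]{tt}; compare also
the finitely generated operator systems of \cite{bn}.

In Section \ref{s_states}, we prove the four rows. The first comes from using the
criterion twice, once for each player, and this takes the place of the duality
theory. The argument is related to the projectivity of the maximal tensor product
\cite{fp, han}, but does not use it. The fact that no-signalling channels lie in
the linear span of product channels, which is part of Lemma \ref{l_lin}, is
known \cite{gut}.


\section{Preliminaries}\label{s_prel}

Throughout, $X$, $Y$, $A$ and $B$ are non-empty finite sets. We write $M_X$ for
the algebra of complex $X\times X$ matrices and $\epsilon_{x,x'}$ for its matrix
units, set $M_{XA} = M_X\otimes M_A$, and let $\Tr_A$ be the partial trace over
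$M_A$. Matrix tensor factors are permuted freely, as this does not affect
positivity. For matrices $P = (p_{i,j})$ and $Q = (q_{k,l})$ over vector spaces,
and a linear map $\phi$, we set
$$\phi(P) = (\phi(p_{i,j}))_{i,j}, \qquad
P\otimes Q = (p_{i,j}\otimes q_{k,l})_{(i,k),(j,l)}.$$
The vector space dual of $\cl V$ is denoted by $\cl V^{\rm d}$.

\subsection{Classes of correlations}

The \emph{Choi matrix} of a linear map $\Phi : M_X\to M_A$ is
$C_\Phi = \sum_{x,x'}\epsilon_{x,x'}\otimes\Phi(\epsilon_{x,x'})$.
Choi's Theorem \cite{choi} states that $\Phi$ is completely positive if and only
if $C_\Phi\geq 0$. A \emph{channel} is a completely positive trace preserving
map. A channel $\Gamma : M_{XY}\to M_{AB}$ is a \emph{QNS correlation} if
\begin{equation}\label{eq_ns}
\begin{aligned}
\Tr\rho_X = 0 \ &\Longrightarrow\ \Tr_A\Gamma(\rho_X\otimes\rho_Y) = 0,\\
\Tr\rho_Y = 0 \ &\Longrightarrow\ \Tr_B\Gamma(\rho_X\otimes\rho_Y) = 0,
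\end{aligned}
\end{equation}
for all $\rho_X\in M_X$ and $\rho_Y\in M_Y$. We regard $C_\Gamma$ as an element
of $M_{XA}\otimes M_{YB}$.

A \emph{stochastic operator matrix} over $(X,A)$, acting on a Hilbert space $H$,
is a positive element $E = (E_{x,x',a,a'})$ of $M_{XA}(\cl B(H))$ such that
\begin{equation}\label{eq_st}
\sum_{a\in A}E_{x,x',a,a} = \delta_{x,x'}I, \qquad x,x'\in X.
\end{equation}
Those acting on $\bb C$ are the Choi matrices of the channels $M_X\to M_A$.
Stochastic operator matrices $E$ over $(X,A)$ and $F$ over $(Y,B)$, acting on the
same space $H$, form a \emph{commuting pair} if the entries of $E$ commute with
those of $F$. For such a pair and a unit vector $\xi\in H$, let
$\Gamma_{E,F,\xi} : M_{XY}\to M_{AB}$ be the linear map with Choi matrix
$$\left(\langle E_{x,x',a,a'}F_{y,y',b,b'}\xi,\xi\rangle\right).$$
The set $\cl Q_{\rm ns}$ of all QNS correlations has the following subclasses
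\cite{tt}:
\begin{itemize}
\item $\cl Q_{\rm qc}$ (\emph{quantum commuting}) consists of the correlations
$\Gamma_{E,F,\xi}$;
\item $\cl Q_{\rm q}$ (\emph{quantum}) consists of those for which $H$ is a
tensor product of two finite dimensional spaces, with $E$ acting on the first
factor and $F$ on the second;
\item $\cl Q_{\rm qa}$ (\emph{approximately quantum}) is the closure of
$\cl Q_{\rm q}$;
\item $\cl Q_{\rm loc}$ (\emph{local}) is the convex hull of the maps
$\Phi\otimes\Psi$, where $\Phi : M_X\to M_A$ and $\Psi : M_Y\to M_B$ are channels.
\end{itemize}

\subsection{Tensor products and their states}

A \emph{state} of an operator system is a unital positive functional; states are
completely positive. Let $\cl S\subseteq\cl B(H)$ and $\cl T\subseteq\cl B(K)$ be
operator systems. We need only the ground level cones of the tensor products
from \cite{kptt}. A hermitian element $u\in\cl S\otimes\cl T$ is positive
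\begin{itemize}
\item in $\cl S\otimes_{\max}\cl T$ if, for every $\varepsilon>0$, the element
$u+\varepsilon 1$ is a sum of terms $\alpha(P\otimes Q)\alpha^*$, where
$P\in M_n(\cl S)^+$, $Q\in M_m(\cl T)^+$ and $\alpha$ is a scalar row;
\item in $\cl S\otimes_{\rm c}\cl T$ if $(\phi\cdot\psi)(u)\geq0$ for all unital
completely positive maps $\phi$ on $\cl S$ and $\psi$ on $\cl T$ with commuting
ranges on a common Hilbert space, where
$(\phi\cdot\psi)(v\otimes w) = \phi(v)\psi(w)$ (see also Remark \ref{r_unital});
\item in $\cl S\otimes_{\min}\cl T$ if it is a positive operator on $H\otimes K$.
\end{itemize}
If $\Omega$ is the state space of $\cl S$, then $\omin(\cl S)$ is the operator
system obtained by letting $v\in\cl S$ act on $\ell^2(\Omega)$ as the diagonal
operator with entries $\phi(v)$, $\phi\in\Omega$ \cite[Section 3]{ptt}.

We say that a set $\Sigma$ of functionals on $\cl S$ \emph{determines the order}
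of $\cl S$ if they are unital and, for hermitian $u\in\cl S$,
$$u\geq 0 \ \Longleftrightarrow\ \sigma(u)\geq0 \text{ for all }\sigma\in\Sigma.$$

\begin{lemma}\label{l_sep}
If $\Sigma$ determines the order of a finite dimensional operator system $\cl S$,
then the state space of $\cl S$ is the closed convex hull of $\Sigma$.
\end{lemma}

\begin{proof}
The state space is closed and convex, and it contains $\Sigma$. If a state $s$
were outside the closed convex hull of $\Sigma$, there would be a hermitian
$u\in\cl S$ and $c\in\bb R$ with $s(u)<c\leq\sigma(u)$ for all
$\sigma\in\Sigma$. Then $u-c1\geq0$ and $s(u-c1)<0$, which is impossible.
\end{proof}


\section{The universal operator system}\label{s_uos}

By positivity and (\ref{eq_st}), the entries of a stochastic operator matrix are
contractions. We may therefore form the direct sum
$$\be = (e_{x,x',a,a'}) = \bigoplus E$$
of all stochastic operator matrices over $(X,A)$ acting on one of the spaces
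$\ell^2$ or $\bb C^n$, $n\in\bb N$. It is again a stochastic operator matrix.
Let $\cl T_{X,A}$ be the linear span of its entries, and $\cl C_{X,A}$ the
C*-algebra they generate. Since $\be$ is self-adjoint and satisfies
(\ref{eq_st}), $\cl T_{X,A}$ is an operator system.

Let $E$ be a stochastic operator matrix over $(X,A)$ acting on any Hilbert space
$H$. The entries of $E$ generate a separable C*-algebra, and $H$ is an orthogonal
sum of cyclic, hence separable, subspaces for it. So $E$ is unitarily equivalent
to a direct sum of summands of $\be$, and there is a unital *-representation
\begin{equation}\label{eq_pi}
\pi_E : \cl C_{X,A}\to\cl B(H) \quad\text{with}\quad \pi_E(\be) = E.
\end{equation}

\begin{remark}\label{r_same}
These are the objects defined in \cite[Section 5]{tt}. There one takes
$v_{a,x} = \oplus_V V_{a,x}$, where $V = (V_{a,x})_{a,x} : H^X\to K^A$ runs
through the block operator isometries up to equivalence. The C*-algebra is the
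right C*-algebra of the TRO generated by the $v_{a,x}$, that is, the C*-algebra
generated by the entries of $\tilde\be = (v_{a,x}^*v_{a',x'})$, and the operator
system is the span of these entries.
Now a matrix $(V_{a,x}^*V_{a',x'})$ is always positive, and it satisfies
(\ref{eq_st}) exactly when $V$ is an isometry. Moreover, every positive $E$ has
this form: let $V_{a,x}$ be the column of $E^{1/2}$ indexed by $(x,a)$.
Hence $\tilde\be$ is stochastic and, up to unitary equivalence, each summand of
$\be$ is a summand of $\tilde\be$. Thus $\pi_{\tilde\be}$ is a *-isomorphism
carrying $\be$ to $\tilde\be$.
\end{remark}

\begin{proposition}\label{p_choi}
For a linear map $\phi : \cl T_{X,A}\to\cl B(H)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is completely positive;
\item[(ii)] $\phi(\be)\geq0$.
\end{itemize}
If they hold and $\phi$ is unital, then $E = \phi(\be)$ is stochastic and
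$\phi = \pi_E|_{\cl T_{X,A}}$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $\be\geq0$.

(ii)$\Rightarrow$(i) If $\phi$ is unital, then $E = \phi(\be)$ inherits
(\ref{eq_st}) from $\be$. The maps $\phi$ and $\pi_E$ agree on the entries of
$\be$, so $\phi = \pi_E|_{\cl T_{X,A}}$ is completely positive.

In general, $\phi(1) = \sum_a\phi(e_{x,x,a,a})\geq0$. Fix a state $\omega$ of
$\cl T_{X,A}$ and, for $\varepsilon>0$, set
\begin{equation}\label{eq_norm}
\phi_\varepsilon = \phi+\varepsilon\omega(\cdot)I, \qquad
R = \phi_\varepsilon(1)^{1/2}, \qquad
\tilde\phi = R^{-1}\phi_\varepsilon(\cdot)R^{-1}.
\end{equation}
The map $\tilde\phi$ is unital and satisfies (ii), so it is completely positive.
Hence so are $\phi_\varepsilon$ and $\phi = \lim_{\varepsilon\to0}\phi_\varepsilon$.
\end{proof}

\begin{remark}\label{r_unital}
In \cite{kptt}, the maps that define $\otimes_{\rm c}$ need not be unital. This
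gives the same cone. Indeed, if $\phi$ and $\psi$ are completely positive with
commuting ranges, normalise both as in (\ref{eq_norm}), with operators $R$ and
$S$. The normalised maps again have commuting ranges, and
$(\phi_\varepsilon\cdot\psi_\varepsilon)(u) = RS\,(\tilde\phi\cdot\tilde\psi)(u)\,SR$.
Now let $\varepsilon\to0$.
\end{remark}

Set $\cl L_{X,A} = \{\lambda\in M_{XA} : \Tr_A\lambda\in\bb C I_X\}$.

\begin{lemma}\label{l_span}
The map $\phi\mapsto\phi(\be)$ is a linear bijection from $\cl T_{X,A}^{\rm d}$
onto $\cl L_{X,A}$.
\end{lemma}

\begin{proof}
The map is injective because the entries of $\be$ span $\cl T_{X,A}$, and it
takes values in $\cl L_{X,A}$ by (\ref{eq_st}). The space $\cl L_{X,A}$ is
self-adjoint and contains the identity, so it is spanned by its non-zero positive
elements. Each of these is a multiple of a stochastic matrix $E$ acting on
$\bb C$, and $E = \pi_E(\be)$ is in the range.
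\end{proof}


\section{Correlations and states on tensor products}\label{s_states}

Let $\bff = (f_{y,y',b,b'})$ be the matrix that plays the role of $\be$ for the
pair $(Y,B)$. For a linear functional $s$ on $\cl T_{X,A}\otimes\cl T_{Y,B}$, or
on a larger space, let $\Gamma_s : M_{XY}\to M_{AB}$ be the linear map with Choi
matrix $s(\be\otimes\bff)$. Explicitly,
$$\Gamma_s(\epsilon_{x,x'}\otimes\epsilon_{y,y'})
= \sum_{a,a',b,b'} s(e_{x,x',a,a'}\otimes f_{y,y',b,b'})\,
\epsilon_{a,a'}\otimes\epsilon_{b,b'}.$$

\begin{lemma}\label{l_lin}
The map $s\mapsto\Gamma_s$ is a linear bijection from
$(\cl T_{X,A}\otimes\cl T_{Y,B})^{\rm d}$ onto the space of linear maps that
satisfy (\ref{eq_ns}). Moreover, $\Gamma_s\in\cl Q_{\rm ns}$ if and only if $s$
is unital and $s(\be\otimes\bff)\geq0$.
\end{lemma}

\begin{proof}
A linear map on $M_X$ kills the traceless matrices exactly when its value at
$\epsilon_{x,x'}$ is $\delta_{x,x'}$ times a fixed element. So the first
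condition in (\ref{eq_ns}) says that $\Tr_AC_\Gamma\in I_X\otimes M_{YB}$, that
is, $C_\Gamma\in\cl L_{X,A}\otimes M_{YB}$. Likewise, the second says that
$C_\Gamma\in M_{XA}\otimes\cl L_{Y,B}$. Together, they mean that
$C_\Gamma\in\cl L_{X,A}\otimes\cl L_{Y,B}$. By Lemma \ref{l_span},
$s\mapsto s(\be\otimes\bff)$ is a bijection from
$(\cl T_{X,A}\otimes\cl T_{Y,B})^{\rm d} = \cl T_{X,A}^{\rm d}\otimes\cl T_{Y,B}^{\rm d}$
onto this space.
Finally, (\ref{eq_st}) gives $\Tr\Gamma_s(\rho) = s(1\otimes1)\Tr\rho$, and the
second claim follows from Choi's Theorem.
\end{proof}

In the four theorems below, $\Gamma : M_{XY}\to M_{AB}$ is an arbitrary linear map.

\begin{theorem}\label{t_ns}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\in\cl Q_{\rm ns}$;
\item[(ii)] $\Gamma = \Gamma_s$ for a state $s$ of
$\cl T_{X,A}\otimes_{\max}\cl T_{Y,B}$.
\end{itemize}
\end{theorem}

\begin{proof}
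By the definition of $\otimes_{\max}$, a unital functional $s$ is a state if and
only if $s(P\otimes Q)\geq0$ for all $P\in M_n(\cl T_{X,A})^+$ and
$Q\in M_m(\cl T_{Y,B})^+$.

(ii)$\Rightarrow$(i) Take $P = \be$ and $Q = \bff$, and use Lemma \ref{l_lin}.

(i)$\Rightarrow$(ii) By Lemma \ref{l_lin}, $\Gamma = \Gamma_s$ with $s$ unital
and $s(\be\otimes\bff)\geq0$. Fix $P$ and $Q$ as above. We claim that
$$s(\be\otimes\bff)\geq0 \ \Longrightarrow\ s(P\otimes\bff)\geq0
\ \Longrightarrow\ s(P\otimes Q)\geq0.$$
The map $\cl T_{X,A}\to M_{YB}$, $v\mapsto s(v\otimes\bff)$, sends $\be$ to
$s(\be\otimes\bff)$. By Proposition \ref{p_choi} it is completely positive, and
applying it to $P$ gives the first implication.
The map $\cl T_{Y,B}\to M_n$, $w\mapsto s(P\otimes w)$, sends $\bff$ to
$s(P\otimes\bff)$. By Proposition \ref{p_choi} it too is completely positive, and
applying it to $Q$ gives the second.
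\end{proof}

If $(E,F)$ is a commuting pair, then $\pi_E$ and $\pi_F$ have commuting ranges.
For a unit vector $\xi$, define a unital functional on
$\cl T_{X,A}\otimes\cl T_{Y,B}$ by
$$s_{E,F,\xi}(v\otimes w) = \langle\pi_E(v)\pi_F(w)\xi,\xi\rangle.$$
The matrix $(E_{x,x',a,a'}F_{y,y',b,b'})$ is the product of the commuting
positive operators $E\otimes I_{YB}$ and $I_{XA}\otimes F$, so
$s_{E,F,\xi}(\be\otimes\bff)\geq0$. By Lemma \ref{l_lin},
\begin{equation}\label{eq_model}
\Gamma_{s_{E,F,\xi}} = \Gamma_{E,F,\xi}\in\cl Q_{\rm ns}.
\end{equation}

\begin{theorem}\label{t_qc}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\in\cl Q_{\rm qc}$;
\item[(ii)] $\Gamma = \Gamma_s$ for a state $s$ of
$\cl T_{X,A}\otimes_{\rm c}\cl T_{Y,B}$;
\item[(iii)] $\Gamma = \Gamma_s$ for a state $s$ of
$\cl C_{X,A}\otimes_{\max}\cl C_{Y,B}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of all functionals $s_{E,F,\xi}$. By (\ref{eq_model}),
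$\cl Q_{\rm qc} = \{\Gamma_s : s\in\Sigma\}$.

(i)$\Leftrightarrow$(iii) Each $s_{E,F,\xi}$ extends to a vector state of the
representation $\pi_E\cdot\pi_F$ of $\cl C_{X,A}\otimes_{\max}\cl C_{Y,B}$.
Conversely, a state of this C*-algebra with GNS representation $\pi$ and cyclic
vector $\xi$ restricts to $s_{E,F,\xi}$, where $E = \pi(\be\otimes1)$ and
$F = \pi(1\otimes\bff)$. So $\Sigma$ is the set of restrictions of the states of
$\cl C_{X,A}\otimes_{\max}\cl C_{Y,B}$. In particular, it is compact and convex.

(i)$\Leftrightarrow$(ii) By Proposition \ref{p_choi}, the pairs of maps in the
definition of $\otimes_{\rm c}$ are exactly the restrictions of the pairs
$(\pi_E,\pi_F)$ with $(E,F)$ commuting. Thus $\Sigma$ determines the order of
$\cl T_{X,A}\otimes_{\rm c}\cl T_{Y,B}$. By Lemma \ref{l_sep}, it is the whole
state space.
\end{proof}

\begin{theorem}\label{t_qa}
The following are equivalent:
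\begin{itemize}
\item[(i)] $\Gamma\in\cl Q_{\rm qa}$;
\item[(ii)] $\Gamma = \Gamma_s$ for a state $s$ of
$\cl T_{X,A}\otimes_{\min}\cl T_{Y,B}$;
\item[(iii)] $\Gamma = \Gamma_s$ for a state $s$ of
$\cl C_{X,A}\otimes_{\min}\cl C_{Y,B}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii) Let $\Sigma$ consist of the functionals
$u\mapsto\langle(\pi_E\otimes\pi_F)(u)\xi,\xi\rangle$, where $E$ and $F$ act on
finite dimensional spaces and $\xi$ is a unit vector in their tensor product.
By (\ref{eq_model}), $\cl Q_{\rm q} = \{\Gamma_s : s\in\Sigma\}$.
The set $\Sigma$ is convex, since the triple
$(E_1\oplus E_2,\,F_1\oplus F_2,\,\sqrt{t}\,\xi_1\oplus\sqrt{1-t}\,\xi_2)$ gives
the combination, with weights $t$ and $1-t$, of the functionals of
$(E_1,F_1,\xi_1)$ and $(E_2,F_2,\xi_2)$.

We check that $\Sigma$ determines the order of
$\cl T_{X,A}\otimes_{\min}\cl T_{Y,B}$. Its elements are positive, because
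$\pi_E\otimes\pi_F$ is a representation of
$\cl C_{X,A}\otimes_{\min}\cl C_{Y,B}$. Let $\be$ and $\bff$ act on $H$ and $K$,
and let $u$ be hermitian but not positive on $H\otimes K$. By density,
$\langle u\xi,\xi\rangle<0$ for a unit vector $\xi\in H_0\otimes K_0$, where
$H_0\subseteq H$ and $K_0\subseteq K$ are finite dimensional. The compressions
$E$ of $\be$ to $H_0$ and $F$ of $\bff$ to $K_0$ are stochastic, and
$\langle(\pi_E\otimes\pi_F)(u)\xi,\xi\rangle = \langle u\xi,\xi\rangle<0$.

By Lemma \ref{l_sep}, the state space is $\overline{\Sigma}$. As
$s\mapsto\Gamma_s$ is a linear injection between finite dimensional spaces, it
maps $\overline{\Sigma}$ onto $\overline{\cl Q_{\rm q}} = \cl Q_{\rm qa}$.

(ii)$\Leftrightarrow$(iii) The restrictions of the states of
$\cl C_{X,A}\otimes_{\min}\cl C_{Y,B}\subseteq\cl B(H\otimes K)$ form a compact
convex set that determines the order of
$\cl T_{X,A}\otimes_{\min}\cl T_{Y,B}$. Apply Lemma \ref{l_sep}.
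\end{proof}

\begin{theorem}\label{t_loc}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\in\cl Q_{\rm loc}$;
\item[(ii)] $\Gamma = \Gamma_s$ for a state $s$ of
$\omin(\cl T_{X,A})\otimes_{\min}\omin(\cl T_{Y,B})$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of products $\phi\otimes\psi$ of a state of $\cl T_{X,A}$
and a state of $\cl T_{Y,B}$. An element $u$ of the tensor product in (ii) acts as
the diagonal operator with entries $(\phi\otimes\psi)(u)$, so $\Sigma$ determines
its order. Since $\Sigma$ is compact, its convex hull is closed, and by
Lemma \ref{l_sep} this hull is the state space.
By (\ref{eq_pi}) and Proposition \ref{p_choi}, the matrices $\phi(\be)$ are
exactly the Choi matrices of the channels $\Phi : M_X\to M_A$, and the matrices
$\psi(\bff)$ are those of the channels $\Psi : M_Y\to M_B$. Finally,
$\Gamma_{\phi\otimes\psi}$ has Choi matrix $\phi(\be)\otimes\psi(\bff)$, so it
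equals $\Phi\otimes\Psi$.
\end{proof}

By Lemma \ref{l_lin}, the correspondence $s\mapsto\Gamma_s$ in part (ii) of each
theorem is an affine homeomorphism. In particular, all four classes are compact
and convex.

\begin{remark}
Two structural results of \cite[Section 5]{tt} also follow at once from
Proposition \ref{p_choi}. Its last sentence says that $\cl C_{X,A}$ is the
universal C*-cover of $\cl T_{X,A}$. Next, let $q : M_{XA}\to\cl T_{X,A}$ be the
unital linear surjection with Choi matrix $|X|^{-1}\be$. By Choi's Theorem and
Proposition \ref{p_choi}, a linear map $\phi$ on $\cl T_{X,A}$ is completely
positive if and only if $\phi\circ q$ is. This is the universal property of the
operator system quotient $M_{XA}/\ker q$. By Lemma \ref{l_span}, $\ker q$ is the
annihilator of $\cl L_{X,A}$, namely
$\{\mu\otimes I_A : \mu\in M_X,\ \Tr\mu = 0\}$.
\end{remark}


\end{document}
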